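\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{thmtools,thm-restate}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\h}{\mathbb{H}}
\newcommand{\s}{\mathbb{S}}
\newcommand{\qn}{\mathbb{Q}_\epsilon^n}
\newcommand{\qr}{\mathbb{Q}_\epsilon^n\times\R}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\pt}{\partial_t}
\DeclareMathOperator{\grad}{grad}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Isoparametric hypersurfaces: a short proof]
{A Short Proof of the Classification of Isoparametric Hypersurfaces
of $\h^n\times\R$ and $\s^n\times\R$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
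We give a short proof of the theorem of de Lima and Pipoli that determines
the isoparametric and the homogeneous hypersurfaces of $\h^n\times\R$ and
$\s^n\times\R$, $n\ge2$. The angle function is shown to be constant by
evaluating the Jacobi matrix at a real or imaginary period, where it is
triangular.
\end{abstract}

\maketitle

\section{Introduction}

The study of isoparametric hypersurfaces in curved spaces goes back to
Cartan~\cite{cartan}. He showed that in a space form they are the
hypersurfaces with constant principal curvatures, and he found all of them
in the hyperbolic space $\h^n$. In the sphere $\s^n$ the problem is much
harder; see~\cite{cecil-ryan} for an account.

Recall that a hypersurface is \emph{isoparametric} if, locally, it and all
its sufficiently close parallels have constant mean curvature. It is
\emph{homogeneous} if it is an orbit of a Lie group of ambient isometries.
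A homogeneous hypersurface has constant principal curvatures. It is also
isoparametric, because its nearby parallels are pieces of orbits of the
same group.

Let $\qn$, $n\ge2$, denote $\s^n$ for $\epsilon=1$ and $\h^n$ for
$\epsilon=-1$. The isoparametric surfaces of $\mathbb Q_\epsilon^2\times\R$
were determined by Dom\'inguez-V\'azquez and Manzano~\cite{DM}. De Lima and
Pipoli~\cite{dLP} then settled all dimensions with the following theorem,
which we prove again here.

\begin{restatable}[de Lima--Pipoli]{theorem}{main}\label{thm-main}
For a connected hypersurface $\Sigma$ of $\qr$, these three conditions are
equivalent:
\begin{enumerate}
\item[\rm(i)] $\Sigma$ is isoparametric;
\item[\rm(ii)] the angle function and the principal curvatures of $\Sigma$
are constant;
\item[\rm(iii)] $\Sigma$ is open in
\begin{itemize}
\item[\rm(a)] a slice $\qn\times\{t_0\}$, or
\item[\rm(b)] a cylinder $M\times\R$, with $M$ a complete isoparametric
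hypersurface of $\qn$, or
\item[\rm(c)] a parabolic bowl, in which case $\epsilon=-1$.
\end{itemize}
\end{enumerate}
For $\epsilon=-1$, they are also equivalent to:
\begin{enumerate}
\item[\rm(iv)] $\Sigma$ is open in a homogeneous hypersurface.
\end{enumerate}
For $\epsilon=1$, condition {\rm(iv)} holds if and only if:
\begin{enumerate}
\item[\rm(v)] $\Sigma$ is open in a slice or in a cylinder $M\times\R$,
with $M$ a complete homogeneous hypersurface of $\s^n$.
\end{enumerate}
\end{restatable}

A \emph{parabolic bowl} is an entire graph over $\h^n$ whose height is a
nonconstant affine function of the signed distance to a horosphere. In
suitable upper half-space coordinates $x=(x',x_n)$, its equation is
\begin{equation}\label{eq-bowl}
t=b\log x_n+c,\qquad b,c\in\R,\quad b\ne0.
\end{equation}
Up to congruence, these are the bowls of~\cite{dLP}, where they are indexed
by their mean curvature $(n-1)|b|/\sqrt{1+b^2}\in(0,n-1)$.

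The difficulty in Theorem~\ref{thm-main} is to prove that (i) forces the
angle to be constant. Following~\cite{DM}, one studies the Jacobian $D(r)$
of the normal displacement by a distance $r$. In~\cite{dLP}, the determinant
$D$ is expanded and its derivatives yield a linear system of order $2n-1$.
This system is analysed with Kac and generalized Vandermonde matrices,
separately for even and odd $n$. Kac matrices are also used by Tan, Xie and
Yan~\cite{TXY} for $\qn\times\R^m$. Simpler arguments, valid for products of
two space forms, were later given by de Lima and
Pipoli~\cite[Sec.~4]{dLP2} and by Chen, Liu and Yang~\cite[Sec.~7]{CLY}.
They treat $D$ as a real analytic and as a holomorphic function,
respectively. Complex values of $r$ also appear in~\cite{LTY}.

Our starting point is the same: $D$ is entire, and it does not depend on the
point of $\Sigma$ (cf.~\cite[Prop.~2.1]{HLO}). The simplification is that
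$D$ need not be expanded at all. All rows of the Jacobi matrix except the
first have a common period $z$, which is determined by the angle. At $z$ and
$2z$ the matrix is triangular, and one reads off
\[
D(2z)=2D(z)-1.
\]
If the angle varies, then so does $z$, and $D$ is affine. The values $D(z)$
and $D'(z)$ then show that the horizontal sections of $\Sigma$ project to
parallel minimal hypersurfaces of $\qn$, and no such family exists. The
argument uses no recursions, exponential sums, growth estimates or
eigenvalues of the shape operator, and it is the same for every $n$ and both
signs of $\epsilon$. Moreover, the two lemmas that give the final
contradiction also give the classification. The only results on
isoparametric hypersurfaces that we quote are the classical ones in
Section~\ref{subsec-classical}.

Two further ideas are borrowed. Lemma~\ref{lem-graph}, which we prove
directly, is a special case of Tojeiro's description of graphs over parallel
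hypersurfaces~\cite{tojeiro}; see also~\cite{dLR}. The use of Cartan's
classification on the horizontal sections, to exclude a polynomial $D$,
comes from the lemma inside the proof of~\cite[Prop.~7]{dLP}. Our
contribution is the evaluation at the period. We claim no novelty for the
intermediate conclusions, which may overlap with steps of the proofs
in~\cite{CLY,dLP2}; we have consulted those proofs only in part.

\section{Preliminaries}

\subsection{Curvature of $\qr$}
Let $\pt$ be the parallel unit field tangent to the factor $\R$, and let
$X^h=X-\la X,\pt\ra\pt$ be the horizontal part of a vector $X$. The Jacobi
operator of $\qr$ in the direction $Y$ is
\begin{equation}\label{eq-curvature}
R(X,Y)Y=\epsilon\bigl(\|Y^h\|^2X^h-\la X^h,Y^h\ra Y^h\bigr).
\end{equation}

\subsection{Hypersurfaces and graphs}
Let $\Sigma$ be a smooth hypersurface of $\qr$ with unit normal $N$, shape
operator $A=-\overline\nabla N$ and mean curvature $H=\tr A$. It is enough
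to choose $N$ locally, provided that ``constant'' is read as ``locally
constant'' for quantities whose sign depends on $N$. Put
\[
\Theta=\la N,\pt\ra,\qquad T=\pt-\Theta N,\qquad
\rho=\|T\|=\|N^h\|=\sqrt{1-\Theta^2}.
\]
Here $\Theta$ is the \emph{angle function}, and $T$ is the gradient of the
height $t|_\Sigma$. Since $\pt$ is parallel,
\begin{equation}\label{eq-dtheta}
d\Theta(X)=-\la AX,T\ra=-\la AT,X\ra,\qquad X\in T\Sigma.
\end{equation}

Near a point where $\Theta\ne0$, the hypersurface is the graph of a function
$f$ on a connected open set $V\subset\qn$, and we regard $\Theta$, $\rho$
and $H$ as functions on $V$. Then
\begin{equation}\label{eq-graph}
N=\Theta(\pt-\grad f),\qquad H=\dv(\Theta\grad f).
\end{equation}
The operators $\grad$, $\dv$ and $\Delta$ are always those of $\qn$.

\subsection{Isoparametric hypersurfaces of $\qn$}\label{subsec-classical}
We use three classical facts; see also~\cite[Ch.~3]{cecil-ryan}.
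\begin{enumerate}
\item[(F1)] A connected hypersurface of $\qn$ is isoparametric if and only
if its principal curvatures are constant (Cartan~\cite{cartan}).
\item[(F2)] A connected isoparametric hypersurface of $\h^n$ is open in a
horosphere, in a totally geodesic $\h^{n-1}$ or one of its equidistant
hypersurfaces, or in a tube around a totally geodesic $\h^k$,
$0\le k\le n-2$. All of these are homogeneous (Cartan~\cite{cartan}).
\item[(F3)] A connected isoparametric hypersurface of $\s^n$ is open in a
compact connected one, which is a component of a regular level set of a
polynomial restricted to $\s^n$ (M\"unzner~\cite{munzner}).
\end{enumerate}

Call the hypersurfaces (a), (b), (c) of Theorem~\ref{thm-main}, with $M$
connected, the \emph{models}. By (F2), (F3) and~\eqref{eq-bowl}, they are
connected, closed, embedded and real analytic. Hence two models that share a
nonempty open piece are equal. Consequently, \emph{a connected hypersurface
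that is locally contained in models is open in a single model}.

\section{The case of constant angle}

We begin with two lemmas, both of which will be used again in
Section~\ref{sec-angle}.

\begin{lemma}\label{lem-graph}
Suppose that $0<\Theta^2<1$ and $AT=aT$ on $\Sigma$, where $a$ is a constant.
Write $\Sigma$ locally as the graph of $f\colon V\to\R$. Then there is a
function $s$ on $V$ such that
\[
\rho\,ds=\Theta\,df,\qquad \|\grad s\|=1,\qquad H=a+\rho\,\Delta s.
\]
\end{lemma}

\begin{proof}
By~\eqref{eq-dtheta}, $d\Theta=-a\,df$. So $\Theta$, and with it
$\Theta/\rho$, is a smooth function of $f$, and the form $(\Theta/\rho)\,df$
has a primitive $s$. By~\eqref{eq-graph},
$\rho\grad s=\Theta\grad f=-N^h$, whence $\|\grad s\|=1$. Next,
\[
\rho\,d\rho=-\Theta\,d\Theta=a\Theta\,df=a\rho\,ds,
\]
so that $\grad\rho=a\grad s$. Therefore
$H=\dv(\rho\grad s)=a+\rho\,\Delta s$.
\end{proof}

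\begin{lemma}\label{lem-distance}
Let $s$ be a smooth function on a nonempty open subset of $\qn$ with
$\|\grad s\|=1$ and $\Delta s$ constant. Then $\epsilon=-1$ and, locally,
$s=\pm\log x_n+c$ in suitable upper half-space coordinates. In particular,
$|\Delta s|=n-1\ne0$.
\end{lemma}

\begin{proof}
Bochner's formula reads $0=\|\operatorname{Hess}s\|^2+\epsilon(n-1)$, so
$\epsilon=-1$. The level sets of $s$ are parallel and have constant mean
curvature, so they are isoparametric. By (F2), locally and up to sign and an
additive constant, $s$ is either the signed distance $\log x_n$ to a
horosphere or the distance $u$ to a totally geodesic $\h^k$,
$0\le k\le n-1$ (signed, if $k=n-1$). The second case is impossible, because
\[
\Delta u=k\tanh u+(n-1-k)\coth u
\]
is not constant on any interval of values of $u$. Finally,
$\Delta\log x_n=1-n$.
\end{proof}

\begin{proposition}\label{prop-models}
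Slices and parabolic bowls are homogeneous. Every model is isoparametric and
has constant angle and constant principal curvatures.
\end{proposition}

\begin{proof}
A slice is an orbit of the isometry group of $\qn$. The
bowl~\eqref{eq-bowl} is an orbit of the group of isometries
\[
(x',x_n,t)\longmapsto(e^ux'+w,\;e^ux_n,\;t+bu),\qquad
u\in\R,\quad w\in\R^{n-1}.
\]
So both are isoparametric with constant principal curvatures.

For any hypersurface $M$ of $\qn$, the principal curvatures of $M\times\R$
are those of $M$ together with $0$, and its parallels are the cylinders over
the parallels of $M$. By (F1), therefore,
\begin{equation}\label{eq-cylinder}
\begin{aligned}
M\text{ is isoparametric}
&\iff M\times\R\text{ is isoparametric}\\
&\iff M\times\R\text{ has constant principal curvatures}.
\end{aligned}
\end{equation}
Lastly, $\Theta^2$ equals $1$, $0$ and $1/(1+b^2)$ in cases (a), (b) and
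(c), respectively.
\end{proof}

\begin{proposition}\label{prop-classification}
Let $\Sigma\subset\qr$ be a connected hypersurface with constant angle. If
$\Sigma$ is isoparametric or has constant principal curvatures, then it is
open in a model.
\end{proposition}

\begin{proof}
By Section~\ref{subsec-classical}, we may work locally. If $\Theta^2=1$,
then $T=0$ and $\Sigma$ lies in a slice. If $\Theta=0$, then $\pt$ is
tangent to $\Sigma$, which is thus locally a product $M\times I$ with $I$ an
interval. By~\eqref{eq-cylinder}, $M$ is isoparametric, and by (F2) or (F3)
it is open in a complete isoparametric hypersurface.

Let $0<\Theta^2<1$. Under either hypothesis $H$ is constant, and $AT=0$
by~\eqref{eq-dtheta}. Lemma~\ref{lem-graph} with $a=0$ gives a function $s$
with unit gradient and constant Laplacian $H/\rho$. By
Lemma~\ref{lem-distance}, $\epsilon=-1$ and $s=\pm\log x_n+c$. Since
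$df=(\rho/\Theta)\,ds$ and $\rho/\Theta$ is a nonzero constant, the graph of
$f$ lies in a parabolic bowl.
\end{proof}

\section{The angle function is constant}\label{sec-angle}

We now come to the main step.

\begin{proposition}\label{prop-angle}
If $\Sigma\subset\qr$ is connected and isoparametric, then $\Theta$ is
constant.
\end{proposition}

\begin{proof}
Suppose not. After replacing $\Sigma$ by a small connected open subset, we
may assume that $0<\Theta^2<1$, that $\rho$ is not constant, and that for
$|r|<\delta$ the map $\Phi_r(p)=\exp_p(rN_p)$ embeds $\Sigma$ as a
hypersurface of constant mean curvature $H_r$. We keep writing $H$ for
$H_0$.

\smallskip
\noindent\emph{The Jacobi matrix.}
Fix $p\in\Sigma$ and let $\gamma(r)=\Phi_r(p)$. Complete the parallel unit
field $U_1=(\pt-\Theta(p)\gamma')/\rho(p)$ to a parallel orthonormal frame
$U_1,\dots,U_n$ of $(\gamma')^\perp$. Let $(a_{ij})$ be the real symmetric
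matrix of $A$ at $p$ in this frame, and note that $U_1(0)=T/\rho$.

The horizontal part of $U_1$ is a multiple of $(\gamma')^h$, while
$U_2,\dots,U_n$ are horizontal and orthogonal to $(\gamma')^h$.
By~\eqref{eq-curvature}, the operator $R(\cdot,\gamma')\gamma'$ has matrix
$\operatorname{diag}(0,\lambda^2,\dots,\lambda^2)$, where
\[
\lambda=\sqrt{\epsilon}\,\rho(p)
\]
and $\sqrt\epsilon\in\mathbb C$ is a fixed square root of $\epsilon$. The
Jacobi fields $\zeta_j(r)=d\Phi_r(U_j(0))$ satisfy $\zeta_j(0)=U_j(0)$ and
$\zeta_j'(0)=-AU_j(0)$. So the matrix $B(r)$ with entries
$b_{ij}=\la\zeta_j,U_i\ra$ is given by
\begin{equation}\label{eq-B}
b_{1j}(r)=\delta_{1j}-a_{1j}r,\qquad
b_{ij}(r)=\delta_{ij}\cos\lambda r-a_{ij}\frac{\sin\lambda r}{\lambda}
\quad(i\ge2).
\end{equation}
These formulas define $B(r)$ for all $r\in\mathbb C$, and $D=\det B$ is an
entire function.

For real $r$ with $|r|<\delta$, the shape operator of $\Phi_r(\Sigma)$ sends
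$\zeta_j$ to $-\zeta_j'$, so its matrix is $-B'B^{-1}$. Taking the trace, we
get
\[
D'(r)=-H_r\,D(r),\qquad D(0)=1.
\]
This initial value problem does not involve $p$. By the identity theorem,
\emph{the entire function $D$ is the same for all $p\in\Sigma$}.

\smallskip
\noindent\emph{Evaluation at the period.}
Put $z=z(p)=2\pi/\lambda$. At $r=z$ and at $r=2z$, the last $n-1$ rows of
$B(r)$ are those of the identity matrix. Hence
\begin{equation}\label{eq-period}
D(z)=1-a_{11}z,\qquad D(2z)=1-2a_{11}z,
\end{equation}
and so $D(2z)=2D(z)-1$. Since $\rho$ is not constant, the numbers $z(p)$
fill a nondegenerate segment of $\mathbb C$. Thus $D(2r)=2D(r)-1$ for all
$r\in\mathbb C$. The Taylor coefficients $d_k$ of $D$ at $0$ then satisfy
$2^kd_k=2d_k$ for $k\ge1$, so they vanish for $k\ge2$. Therefore
\[
D(r)=1-Hr,
\]
and~\eqref{eq-period} gives $a_{11}=H$, that is, $\sum_{i\ge2}a_{ii}=0$.

Now differentiate $\det B$ row by row at $r=z$. By~\eqref{eq-B},
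$b_{ij}'(z)=-a_{ij}$ for all $i,j$. Every undifferentiated row other than
the first is a row of the identity matrix, so
\[
-H=D'(z)=-a_{11}+\sum_{i=2}^n
\begin{vmatrix}1-a_{11}z&-a_{1i}z\\-a_{i1}&-a_{ii}\end{vmatrix}
=-H-z\sum_{i=2}^na_{1i}^2.
\]
The $a_{1i}$ are real and $z\ne0$, so $a_{1i}=0$ for all $i\ge2$. As $p$ was
arbitrary, $AT=HT$ on $\Sigma$.

Lemma~\ref{lem-graph} with $a=H$ now gives a function $s$ on an open subset
of $\qn$ with $\|\grad s\|=1$ and $\Delta s=0$. This contradicts
Lemma~\ref{lem-distance}.
\end{proof}

\begin{remark}
The function $D$ alone does not determine the angle, so some geometric input
such as the last paragraph is needed. For $\epsilon=-1$ and $n=3$, the
matrix $(a_{ij})=\operatorname{diag}(H,\rho,-\rho)$, which appears
in~\cite{dLP}, gives $D(r)=1-Hr$ for every value of $\rho$.
\end{remark}

\section{Proof of Theorem~\ref{thm-main}}

We recall the statement and assemble the pieces.

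\main*

\begin{proof}
Proposition~\ref{prop-models} shows that (iii) implies (i) and (ii).
Proposition~\ref{prop-classification} shows that (ii) implies (iii) and,
together with Proposition~\ref{prop-angle}, that (i) implies (iii). Also,
(iv) implies (i), as recalled in the introduction.

Slices and bowls are homogeneous by Proposition~\ref{prop-models}. If $M$ is
an orbit of a group $K$ of isometries of $\qn$, then $M\times\R$ is an orbit
of $K\times\R$. So (v) implies (iv) for $\epsilon=1$ and, by (F2), (iii)
implies (iv) for $\epsilon=-1$.

It remains to prove that (iv) implies (v) for $\epsilon=1$. Let $\Sigma$ be
open in an orbit $\mathcal O$ of a Lie group $G$ of isometries. We may take
$G$ connected. Being isoparametric, $\mathcal O$ is open in a model, and
being complete, it is the whole model. Thus $\mathcal O$ is a slice or a
cylinder $M\times\R$. An isometry of $\s^n\times\R$ preserves the kernel
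$\R\pt$ of the Ricci tensor and its orthogonal complement, so it is a
product of isometries of the two factors. If $\mathcal O=M\times\R$, then
$G$ acts isometrically on $\s^n$ through the first factor, with $M$ as an
orbit. Hence $M$ is homogeneous.
\end{proof}

\end{document}
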